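# Persistence in the Ising Chain with Parallel Dynamics and Arbitrary Tie-Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the persistence probability $P(t)$ in the zero-temperature Ising chain under parallel dynamics, for every value of the probability $w$ that a spin in zero local field flips. For $0<w\le 1/2$ we prove that $P(t)=t^{-3/4+o(1)}[1+(1/2-w)^2t]^{3/8}$, uniformly for $w$ bounded away from zero. For $w>1/2$ the decay is exponential. The exponent $3/4$ of Menon, Ray and Shukla thus holds at $w=1/2$ alone, and every smaller positive $w$ gives $3/8$. The change is caused by the binding of two species of domain wall into pairs.

---

A spin system quenched to zero temperature forgets its initial state slowly. One measure of this memory is the probability $P(t)$ that a given spin has never flipped up to time $t$. In the Ising chain with serial updating, $P(t)$ decays with the exponent $\theta_s=3/8$, estimated numerically in [1] and derived by Derrida, Hakim and Pasquier [2]. FitzGerald, Tribe and Zaboronski [3] proved the Brownian version of this result, and Dornic and Conte [4] expressed the scaling law through Painlevé VI. For parallel updating, Menon, Ray and Shukla [5] observed that the chain splits into two independent $A+A\to0$ systems, and concluded that $\theta_p=2\theta_s=3/4$. The doubling extends to Potts models [6].

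The splitting requires a spin in zero field to flip with probability exactly $1/2$. At zero temperature, however, this probability $w$ is a free parameter [7]. Simulations of the parallel dynamics show a transition between ferromagnetic and antiferromagnetic final states at $w=1/2$ [8,9]. For persistence at general $w$ we know only of simulations on short chains [10], which reported nearly the same exponent for all $w>0$. When $w\ne1/2$ the rule is nonlinear, and the duality with coalescing walks that underlies the exact results is lost.

This paper treats all $w$. The spins $\sigma_i(t)=\pm1$, $i\in\mathbb Z$, are initially independent and unbiased, and are all updated at each step. A spin whose two neighbours agree takes their value. Otherwise it flips with probability $w$. We prove two results.

*Let $w_0,\eta>0$. There is a constant $C$ such that, for all $w_0\le w\le 1/2$ and $t\ge1$, with $\epsilon=1/2-w$,*

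$$
C^{-1}t^{-\eta}\le \frac{P(t)}{t^{-3/4}\,(1+\epsilon^2t)^{3/8}}\le C\,t^{\eta}. \tag{1}
$$

*For each $w>1/2$ there are constants $c,C>0$ such that*

$$
4^{-t}\le P(t)\le Ce^{-ct}. \tag{2}
$$

At $w=0$ a spin persists exactly when it initially agrees with a neighbour, so $P(t)=3/4$ for $t\ge1$. At $\epsilon=0$, Eq. (1) proves the exponent of [5]. For fixed $0<w<1/2$ it gives $3/8$, with a crossover at $t\sim\epsilon^{-2}$. Along $\epsilon=t^{-\alpha}$, $0<\alpha\le1/2$, it gives the exponent $3/8+3\alpha/4$.

We show first that the two sublattices lock together on the length scale $1/\epsilon$. The chain then converges to one continuum voter model above this scale and to two independent ones below it. Correlation inequalities turn these limits into Eq. (1), much as for arm exponents in percolation [11]. The number $3/8$ itself is taken from [3].

Until Eq. (1) is proved we assume $w_0\le w\le1/2$ and write $p=1-w$. Constants may depend on $w_0$ and on other fixed parameters, but never on $\epsilon$.

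Give each space-time point an independent *mark*: copy the left neighbour (probability $w$), copy the right neighbour ($w$), or take the majority of the spin and its two neighbours ($2\epsilon$). This generates the dynamics by maps that are increasing and commute with spin reversal. Let $\Phi_t(X)$ be the set of up spins after $t$ steps when $X$ is the initial set of up spins. Any configuration with constant sign on $X$ has that sign on $\Phi_t(X)$ after $t$ steps. Hence

$$
\Phi_t(X)\cap\Phi_t(X')=\emptyset\quad\text{if } X\cap X'=\emptyset. \tag{3}
$$

Applying this to translates of an interval $I$ gives $\mathbb E|\Phi_t(I)|\le|I|$. The history can also be generated as an increasing function of independent variables. By Harris' inequality [12], its increasing events are therefore positively correlated.

Divide space-time into two sublattices by the parity of $i+t$. As in [5], regard each zero-field site as a particle, of type $A$ or $B$ according to the sublattice of its neighbours. It steps right if its site takes the value of the left neighbour, and left otherwise. Like particles annihilate on meeting, unlike particles occupy sites of opposite parity, and none is created.

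Call a bond *unsatisfied* if its spins differ, and a maximal run of such bonds an *unstable interval*. The particles are exactly the endpoints of these intervals. A bond changes status once for each particle that traverses it. Given the present configuration, the particles step independently, each into its unstable interval with probability $p$ and outward with probability $w$. Over short times this bias has a bounded effect.

**(I)** *Follow $k$ distinct tagged particles for $n\le K/\epsilon^2$ steps, allowing the tags to be reassigned according to the past. An event concerning their steps that has probability $q$ for independent fair walks has probability at least $c(K,k)q^2$.*

Indeed, the likelihood ratio of fair steps to actual steps has second moment $(4wp)^{-kn}=(1-4\epsilon^2)^{-kn}\le C$. The claim follows from the Cauchy–Schwarz inequality.

Consider now the evolution of a single step between up and down spins, which we call a *kink*. It has one particle of each type. Its centre moves by $+1$ or $-1$ with probability $pw$ each, and is thus a random walk of variance $\gamma=2pw$ per step. The signed distance $d$ between its particles changes by $-2\,\mathrm{sgn}\,d$ with probability $p^2$ and by $+2\,\mathrm{sgn}\,d$ with probability $w^2$. For $V=\cosh\epsilon d$, the identity $p^2-w^2=2\epsilon$ and the bound $|\sinh x|\ge\cosh x-1$ give

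$$
\mathbb E[V_{t+1}\mid d_t]\le V_t\cosh2\epsilon-2\epsilon(V_t-1)\sinh2\epsilon\le(1-2\epsilon^2)V_t+5\epsilon^2 .
$$

So $\mathbb EV_t\le5/2$, and $V_t-5\epsilon^2t$ is a supermartingale. It follows that

$$
\mathbb E|d_t|\le C/\epsilon,\qquad \mathbb P\big(\max_{s\le t}|d_s|\ge x\big)\le C(1+\epsilon^2t)e^{-\epsilon x}. \tag{4}
$$

The two particles are thus bound within a distance of order $1/\epsilon$.

A block $X=\{1,\dots,m\}$ of up spins in a down background is bounded by two kinks. They move independently until the time $\tau$ at which their inner particles come within distance $2$. For $t<\tau$, define the *core* $\Gamma_t\subset\Phi_t(X)$ as the sites between the inner particles, inclusive. For $t\ge\tau$, let $\Gamma_t$ be empty. For any finite $X$, let $\mu_t(X)$ be the expected number of bonds with both ends in $\Phi_t(X)$.

**(II)** *If $\epsilon m\ge2$, then $\mathbb E|\Gamma_t|$ and $\mu_t(X)$ are at least $m-C\epsilon^{-1}\log(\epsilon m)$ for all $t$. Moreover, as $t\to\infty$, uniformly in $m$,*

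$$
\mathbb P(\tau>t)\le(1+o(1))\frac{m+3/2}{\sqrt{\pi\gamma t}}. \tag{5}
$$

The distance $G$ between the centres is a symmetric walk with steps at most $2$, started at $m$ and positive up to time $\tau$. By reflection, $\mathbb P(\tau>t)\le\mathbb P(|G_t-m|\le m+1)$ for the unstopped walk. The local limit theorem gives Eq. (5).

Let $d,d'$ belong to the two kinks. Before $\tau$ we have $|\Gamma_t|=G_t+1-(|d_t|+|d'_t|)/2$, while $G_\tau\le2+\max(|d_\tau|,|d'_\tau|)$. Optional stopping and Eq. (4) give

$$
\mathbb E|\Gamma_t|\ge m-\mathbb E\max(|d_\tau|,|d'_\tau|)-C/\epsilon .
$$

Split according to whether $\tau$ exceeds $\epsilon^{-2}e^{\epsilon x/2}$. Equations (4) and (5) then show that the maximum exceeds $x$ with probability at most $C\epsilon m\,e^{-\epsilon x/4}$. Integrating over $x$ proves (II).

A block also converts a fixed fraction of an adjoining unstable interval.

**(III)** *There is a constant $M_1$ with the following property. Let $\epsilon m\ge M_1$, let $\ell\ge m/2$ be even, and let $X=\{1,\dots,m\}\cup\{-1,-3,\dots,1-\ell\}$. Then $\mu_t(X)\ge\ell/32$ for all $t\ge\ell/(8\epsilon)$.*

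The two left particles start at $-\ell$ and $1$ and drift towards each other, each at speed $2\epsilon$. Consider their deviations from these drifts, the displacement of the right centre, and the width of the right kink. By exponential martingale bounds and Eq. (4), all four remain below $m/16+\epsilon u/4$ at every time $u$, with probability at least $1/2$, once $M_1$ is large.

On this event, up to $u=\lfloor\ell/(8\epsilon)\rfloor$, the left particles stay apart and the inner particles stay at least $m/2+\epsilon u$ apart. At that time there is therefore an up block of at least $m/2+\ell/8$ sites. By (II), it retains half of its length in expectation at all later times. This proves (III).

**(IV)** *Suppose that $y$ up spins form at most one interval on each sublattice, in a down background. They survive $t$ steps with probability at most $Cy/\sqrt t$.*

A particle is biased outward from its sublattice interval only if it lies inside the interval of the other sublattice. This holds for exactly two of the four particles when the intervals overlap, and for none otherwise. The number of up spins is thus a supermartingale, with bounded steps and with conditional variance bounded below until it vanishes. Such a supermartingale obeys the stated bound [13].

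We also need to know that information travels diffusively.

**(V)** *Given $K$ and $\delta>0$, there is $\Lambda$ such that the following holds with probability at least $1-\delta$, whenever $\epsilon^2t\le K$. Any two histories that have the same initial spins and marks on $i>0$ agree on $i\ge\Lambda\sqrt t$ up to time $t$, whatever happens on $i\le0$.*

We use a construction similar to the meshes of the Brownian net [14]. The *trail* of a point $(z,T)$ consists of that point and, recursively, of all points that either copy a point of the trail or take a majority with both neighbours in the trail. Every spin on it equals $\sigma_z(T)$, so trails from distinct points at time $T$ are disjoint. A trail occupies an interval of one sublattice. It is bounded by two walkers that start at $z\pm1$ and step inward with probability $p$, independently until they meet.

Fix a site $y$ and a large $T$ with $\epsilon^2T\le K$. For $|z-y|\le\sqrt T$, consider the event that, up to time $4T$, the walkers do not meet and stay within $4\sqrt T$ of $y$, and that they lie on opposite sides of $y$ during $[2T,4T]$. For fair walkers this has probability at least $c/\sqrt T$, by gambler's ruin and Donsker's theorem. A walker with net outward displacement $x$ has likelihood ratio $(4wp)^{3T/2}(w/p)^{x/2}\ge c$, so the same bound holds with the bias.

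These events are disjoint for different $z$ on one sublattice, and the two sublattices use independent marks. Summing over $z$, we find that $y$ is *shielded* with probability at least $c(K)$. By this we mean that such a trail exists on each sublattice. Every $\sigma_y(u)$ with $2T\le u\le4T$ is then a copy of one of two spins at time $T$. Shielding depends only on marks after time $T$ in a cell of width $O(\sqrt T)$.

Suppose that the two histories agree on $[r,\infty)$ up to time $2T$. Inspect successive disjoint cells to the right of $r$ until one is shielded. The histories agree at its centre, and hence to the right of it, up to time $4T$. The new $r$, taken at the right end of that cell, exceeds the old one by at most $C\sqrt T$ in expectation, and the marks beyond it are uninspected. Start at a fixed large $T$, where $r\le 2T+1$ suffices, and double $T$ repeatedly. Markov's inequality gives (V).

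Thus, at times up to $K/\epsilon^2$, regions at distance much greater than $1/\epsilon$ are nearly independent. Also, the two spins copied by a shield are both up with probability at least $1/4$, by Harris' inequality. Hence, for large $T$ with $\epsilon^2T\le K$,

$$
\mathbb P\big(\sigma_0(u)=+1\text{ for }2T\le u\le4T\big)\ge c(K). \tag{6}
$$

We can now show that the sublattices lock together. Let $\rho(s)$ be the density of particles and $D(s)$ the density of unsatisfied bonds.

**(VI)** *Given $\delta>0$, there is $K$ such that, for every $\epsilon>0$, some time $s\le K/\epsilon^2$ has $\rho(s)\le\delta\epsilon$ and $D(s)\le\delta$.*

Consider $\rho$, which is non-increasing. At least half of the particles have a like particle within distance $x=4/\rho$ on their right. If $\rho\ge\delta\epsilon$, then by (I) one member of such a pair is annihilated within $\lceil x^2\rceil$ steps, with probability at least $c(\delta)$. So $\rho$ falls by a fixed factor in time $C/\rho^2$. Summing these times shows that $\rho\le\delta\epsilon$ after a time $C(\delta)/\epsilon^2$.

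This does not yet control $D$, because unstable intervals may be long. Set $m=\lceil M_1/\epsilon\rceil$. Call an unstable interval *flanked* if the $m$ sites after its right endpoint contain no particle. Take a time $s\le K/\epsilon^2$ with $\rho(s)\le\delta'\epsilon$, and put $s'=s+2m^2$. The probability that a particle comes within $2m$ of the origin during $[s,s']$ is at most $C\rho(s)/\epsilon\le C\delta'$. In particular, $D(s')\le D(s)+C\delta'$.

Tag the first two particles of each type to the right of the origin, reassigning the tags after annihilations. Steer them in two stages of $m^2$ steps each.

In the first stage we require, for each type, that the steps of the second tag exceed those of the first by a total of at least $5m$. Annihilations only increase the spacing relative to this sum, so both spacings end at $5m$ or more. In the second stage we require that the leftmost tag end at least $2m$ to the left of its start, never having moved more than $m/2$ to the right. We also require that the partial sums of the steps of the other three tags stay within $m/2$ of zero.

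Provided no particle has come near the origin, the $m$ sites after the first particle on the right are then free of particles. By (I), the steering succeeds with conditional probability at least a constant $c_1$, independent of $K$ and $\delta'$. So at time $s'$ the bond $(0,1)$ lies in a flanked unstable interval of length at least $m$, with probability at least $c_1D(s)-C\delta'$.

Harris' inequality gives $D\le1/2$ at all times. Applying (V) to many distant bonds, we find $K'=K'(K,\delta')$ such that this interval is longer than $K'/\epsilon$ with probability at most $\delta'$.

At time $s'$ we now select disjoint sets, each of constant sign. For each flanked interval of length between $m$ and $K'/\epsilon$, take the $m$ sites beginning at its right endpoint, together with the interior sites of the interval that have the same sign. This is a set of the form in (III). From each maximal run of satisfied bonds, delete the first $m$ sites and the last site. Keep the remainder if it has at least $M_2/\epsilon$ sites, where $M_2\ge M_1$.

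By Eq. (3), these sets have disjoint images of constant sign. Statements (II) and (III), at $t=\lceil K'/\epsilon^2\rceil$, give

$$
1-D(s'+t)\ge\Big(1-\frac{C\log M_2}{M_2}\Big)\big(1-D(s')-CM_2\delta'\big)+\frac{c_1D(s)-C\delta'}{64}.
$$

Taking $M_2$ large and then $\delta'$ small, we obtain $D(s'+t)\le(1-c_1/64)D(s)+c_1\delta/128$. A number of repetitions independent of $\epsilon$ proves (VI).

To describe the large-scale limit, run coalescing standard Brownian motions backward in time from all space-time points [15]. The positions at time $s$ of the paths started at times $\ge u>s$ form a locally finite set of intensity $[\pi(u-s)]^{-1/2}$. This set is Pfaffian with a bounded kernel [16]. By Hadamard's inequality, its count in a bounded interval has all exponential moments.

Let $U$ be a finite union of open intervals. Give each endpoint at time $0$ the sign $+$ if it lies in $U$, and an independent fair sign otherwise. Transporting these signs along the paths defines the continuum voter model $v(x,t)$. Its domain walls are annihilating Brownian motions, started from the maximal entrance law outside $U$ [17]. The probability that the origin is up throughout $[a,b]$ is

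$$
\Pi_U(a,b)=\mathbb E\,2^{-N},
$$

where $N$ counts the distinct endpoints outside $U$ of paths from $\{0\}\times[a,b]$. The non-crossing result of [3], for purely annihilating particles, states that

$$
\Pi_{(-1,1)}(0,b)=\text{const}\cdot b^{-3/8}(1+o(1))\qquad(b\to\infty). \tag{7}
$$

**(VII)** *Start the chain with up spins on $LU$ and independent unbiased spins elsewhere. For $0<a<b$, let $Q_L$ be the probability that the origin is up throughout $[aL^2,bL^2]$. Let $L\to\infty$, with $w=w_L$ convergent and $\gamma$ denoting the limit of $2pw$. Then*

$$
Q_L\to\Pi_U(\gamma a,\gamma b)\ \text{ if }\epsilon L\to\infty,\qquad Q_L\to\Pi_U(a,b)^2\ \text{ if }\epsilon L\to0 .
$$

Suppose first that $\epsilon L\to\infty$. We proceed in three steps.

The first step concerns configurations with finitely many kinks at distinct macroscopic positions. Until two kinks approach, they move independently. Their centres converge to Brownian motions of variance $\gamma$, and their widths are $o(L)$ by Eq. (4). When two first come within distance $2$, the others are macroscopically far away with high probability.

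These two enclose $o(L)$ spins, which vanish in time $o(L^2)$ by (IV). Meanwhile monotonicity confines these spins between two free kinks started at their ends, and those kinks move by $o(L)$. By induction on the collisions, the kinks converge to annihilating Brownian motions. A Brownian path that touches the origin crosses it, so persistence probabilities converge as well.

The second step identifies the state at time $\delta L^2$, for fixed $0<\delta<a$. We claim that the spins at finitely many points $Lx_j$ converge jointly in law to $v(x_j,\gamma\delta)$. We also claim that an interval of length $\eta L$ fails to have constant sign with probability at most $C_\delta\eta+o(1)$.

By (V) and (VI), we can choose $m=o(L)$ with $\epsilon m\to\infty$ slowly, and a time $s_0=o(L^2)$, with two properties. At distance $\kappa L$ or more from the boundary of $LU$, for any fixed $\kappa>0$, a block of $m$ sites has constant sign at time $s_0$ with probability $1-o(1)$. The signs of macroscopically separated blocks are asymptotically independent, being up inside $LU$ and fair outside.

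Partition $\mathbb Z$ into such blocks, with a uniform random offset. Evolve each block separately from time $s_0$, using the common marks. By Eq. (3) and (II), the cores at time $\delta L^2$ are disjoint and cover a given site with probability $1-o(1)$. Call the block whose core covers a site its *source*. By the first step and monotonicity, the source of $Lx_j$ is unlikely to lie outside $[-RL,RL]$ for large $R$. It lies within $\kappa L$ of a prescribed point with probability $O(\kappa)+o(1)$.

By Eq. (5), nonempty cores have density at most $(1+o(1))/(L\sqrt{\pi\gamma\delta})$. An interval has constant sign if it lies in a single core whose block had constant sign. Counting the right ends of cores in the interval proves the second claim.

For the first claim, take a union $I$ of consecutive blocks, of length $\kappa L+o(L)$. Let $n$ of its blocks have nonempty cores. Then $\mathbb En\le\kappa/\sqrt{\pi\gamma\delta}+o(1)$. Since the image of $I$ has expected size at most $|I|$, these cores fill all but $o(L)$ of it in expectation. By the first step, $\mathbb P(n\ge1)$ is therefore asymptotically at least the probability that two Brownian motions at distance $\kappa$ have not met. That probability is $\kappa/\sqrt{\pi\gamma\delta}-O(\kappa^3)$. Hence

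$$
\mathbb P(n\ge2)\le\mathbb En-\mathbb P(n\ge1)\le C_\delta\kappa^3+o(1).
$$

Group the blocks into *superblocks* of length $\kappa L+o(L)$, and apply this bound to each three consecutive superblocks. Except with probability $C_\delta R\kappa^2+o(1)$, distinct sources in $[-RL,RL]$ lie in distinct, non-adjacent superblocks.

Compare with a coarse history that uses the same marks after $s_0$. It starts with constant signs on the superblocks, up on those inside $LU$ or outside $[-RL,RL]$, and independent and fair on the rest. In both histories the spin at $Lx_j$ is the sign of its source. Distinct sources have the same asymptotic joint law of signs in the two histories, unless one lies near the boundary of $LU$. The coarse history converges by the first step. Its limit tends to $v$ as $\kappa\to0$ and $R\to\infty$, because distinct endpoints of finitely many backward paths eventually fall in distinct superblocks. This proves the first claim.

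In the third step, divide $[-RL,RL]$ at time $\delta L^2$ into cells of length $\eta L$. The expected number of cells of mixed sign is at most $C_\delta R+o(1)$. Setting these cells and the exterior all up, or all down, gives two configurations that bound the true one. They also bound the configuration in which each cell takes the sign of its left endpoint.

Pass to a subsequence along which the cell types and endpoint signs converge in law. By the first step, the two bounding persistence probabilities converge. Their limits differ only through the event that a backward path from $\{0\}\times[\gamma a,\gamma b]$ lies in a mixed cell or in the exterior at time $\gamma\delta$. These paths are independent of the cells and have bounded intensity. So the difference vanishes as $\eta\to0$ and then $R\to\infty$. By the second step, the endpoint-sign configuration gives $\Pi_U(\gamma a,\gamma b)$ in the same limit. This proves the first half of (VII).

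Now suppose that $\epsilon L\to0$. By (V), replacing $w$ by $1/2$ outside $[-RL,RL]$ changes $Q_L$ arbitrarily little for large $R$. Compare this modified history with the one having $w=1/2$ everywhere. In the latter, a site is a particle at time $s$ only if two backward walks from its neighbours have not met, which has probability at most $C/\sqrt{s+1}$. Each particle step contributes $O(\epsilon^2)$ to the relative entropy. The total is $O(\epsilon^2RL^2)\to0$, so by Pinsker's inequality we may set $w=1/2$.

The sublattices are then independent. The three steps apply to each, with single particles in place of kinks, single sites in place of blocks, $s_0=0$ and $\gamma=1$. Here a site has descendants after $t$ steps with probability $(2+o(1))/\sqrt{\pi t}$, which gives the required density of cores. The origin must be up on both sublattices, and (VII) follows.

We now assemble the scales. For a large integer $M$, put $g=\log M$, $b=(M/g)^2$ and $U=(-g,g)\cup\{|x|>M/2\}$. As $M\to\infty$, uniformly for $\gamma\le1$ bounded away from zero,

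$$
\Pi_\emptyset(1,M^2)\ge M^{-3/4-o(1)},\qquad \Pi_U(2\gamma,\gamma b)\le M^{-3/4+o(1)}. \tag{8}
$$

For the first bound, let $N$ and $N'$ be the counts defining $\Pi_\emptyset(1,M^2)$ and $\Pi_{(-1,1)}(0,M^2)$. Then $N\le N'+Z$, where $Z$ counts the endpoints in $(-1,1)$ of all paths started at times $\ge1$. Since $Z$ has all exponential moments, Hölder's inequality gives $\mathbb E2^{-N'}\le C_r(\mathbb E2^{-N})^{1/r}$ for every $r>1$. Now use Eq. (7).

For the second bound, all paths from $\{0\}\times[0,2\gamma]$ end in $(-g,g)$, and all paths from $\{0\}\times[0,\gamma b]$ end in $[-M/2,M/2]$, except with probability $Ce^{-cg^2}$. Thus $\Pi_U(2\gamma,\gamma b)\le\Pi_{(-g,g)}(0,\gamma b)+Ce^{-cg^2}$. Brownian scaling and Eq. (7) finish the proof of Eq. (8).

Fix $\eta>0$ and take $M$ large. Split time into windows $[L^2,M^2L^2]$ with $L=M^k$. For a large constant $\Lambda$, call a window *early* if $L\ge\Lambda$ and $\epsilon L\le1/\Lambda$. Call it *late* if $\epsilon L\ge\Lambda$. The number of other windows is bounded independently of $\epsilon$.

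By Harris' inequality, $P(t)$ is at least the product, over windows, of the probabilities that the origin is up throughout the window. By (VII) and Eq. (8), if $\Lambda$ is large enough, each early factor is at least $M^{-3/2-\eta}$ and each late factor is at least $M^{-3/4-\eta}$. The remaining factors are bounded below by Eq. (6) and Harris' inequality, or by requiring a finite initial block to be up.

For the upper bound, define boxes $B_k=[-M^k,M^k]\times[0,M^{2k}]$. Let $\sigma^{(k)}$ use the original marks and initial spins in $B_{k+1}\setminus B_k$, with all spins outside this region held up. Then $\sigma\le\sigma^{(k)}$, and the histories $\sigma^{(k)}$ are independent. Let $E_k$ be the event that $\sigma^{(k)}_0$ is up throughout $[2L^2,bL^2]$, where $L=M^k$. Then $P(t)\le2\prod_k\mathbb P(E_k)$, the product running over windows completed by time $t$.

Let $\sigma'$ be the unconstrained history with the same marks, and with the initial spins on $LU$ set up. Suppose that $\sigma'$ is up on $B_k$, and at the sites $\pm(ML+1)$ until time $bL^2$. Then $\sigma^{(k)}\le\sigma'$ in $B_{k+1}$ until that time.

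By monotonicity, this condition can fail only through one of two events. Either a kink bounding the block $L(-g,g)$ moves about $(g-1)L$ in time $L^2$, or a kink started at $\pm ML/2$ moves about $ML/2$ in time $bL^2$. These have probability at most $Ce^{-cg^2}+o(1)$. For $\epsilon L\to\infty$ this follows from Eq. (4), and for $\epsilon L\to0$ it holds because the accumulated drift of a particle is $o(L)$. So (VII) and Eq. (8) give $\mathbb P(E_k)\le M^{-3/2+\eta}$ for early windows and $\mathbb P(E_k)\le M^{-3/4+\eta}$ for late ones.

Up to bounded errors, the numbers of early and late windows are

$$
\frac{\log\min(t,\epsilon^{-2})}{2\log M}\qquad\text{and}\qquad\frac{\log\max(1,\epsilon^2t)}{2\log M}.
$$

Both bounds therefore equal $\min(t,\epsilon^{-2})^{-3/4}\max(1,\epsilon^2t)^{-3/8}$, to within a factor $Ct^{\eta}$. This is Eq. (1).

What happens when $w>1/2$? The origin persists whenever the initial spins on $[-t,t]$ agree, which gives the lower bound in Eq. (2). At $w=1$ a spin keeps its value only if both neighbours share it. By induction this initial condition is then necessary, and $P(t)=4^{-t}$.

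For $1/2<w<1$, the map $\sigma_i(t)\mapsto(-1)^{i+t}\sigma_i(t)$ changes $w$ into $1-w$. It remains to show that, for fixed $0<w<1/2$, the origin is exponentially unlikely to flip at every step up to time $t$. We use a Peierls argument on the genealogy of unstable intervals.

Take a small $\delta>0$ and, by (VI), a fixed time $T$ with $D(T)<\delta/4$. At time $T$, replace the spins outside $[-t,t]$ by the nearest endpoint spin. This does not affect the origin up to time $t$. Let $H$ be the resulting number of unsatisfied bonds. The bonds at time $T$ have a finite range of dependence, so $\mathbb P(H>\delta t)\le Ce^{-ct}$. Condition on a configuration with $H\le\delta t$.

In one step, an unstable interval of length $h$ is carried to an *image* of length $|h+\xi|$, where $\xi$ is the sum of the outward steps of its ends. This length is $h+\xi$ unless $h=1$ and $\xi=-2$, a case we call a *reversal*. The new unsatisfied bonds are those in an odd number of images. Two images can share only an end bond. Each interval therefore has at most one child, the genealogy preserves order, and a child is no longer than the sum of its parents' images.

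If the origin flips at every step, it belongs to an unstable interval at each time before $t$. This interval never reverses, since in a reversal neither end flips. Its child is the next interval containing the origin. Indeed, another image can contain the bond $(0,1)$ only if the origin is the right end of its own interval. The origin then steps outward, and that bond cancels. The bond $(-1,0)$ is symmetric.

Build a tree from the interval containing the origin at time $t-1$. Include all parents that do not reverse, recursively, back to time $T$. The tree has $n\ge t-T$ vertices. Its leaves have disjoint sets of ancestors at time $T$, so there are at most $H$ leaves.

Each omitted parent contributes length $1$ to its child. The omitted parents and the vertices at time $T$ also have disjoint sets of ancestors. Summing the length inequalities over the tree gives

$$
\sum_{\text{non-root vertices}}\xi\ \ge\ -H .
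$$

Encode the tree by its plane shape and one ancestor at time $T$ for each leaf. With $k$ leaves there are at most $\binom nk^2$ shapes, by Narayana's formula, and at most $2^H$ choices of ancestors. For a fixed code, each vertex is identified before its ends move. Its $\xi$ can therefore be taken from an independent sequence. With $e^{2\lambda}=p/w$ we have $\mathbb Ee^{\lambda\xi}=4wp<1$. The conditional probability that the origin always flips is thus at most

$$
\sum_{n\ge t-T}(2e^{\lambda})^{\delta t}\sum_{k\le\delta t}\binom nk^2(4wp)^{n-1}.
$$

For small $\delta$, this is at most $Ce^{-ct}$. This proves Eq. (2).

The same results hold for antiferromagnetic coupling. As in [5], reversing the spins on all even sites exchanges the two signs of the coupling. It preserves the initial law, the zero-field sites, the value of $w$ and the flip history of every spin.

In conclusion, the persistence exponent of the Ising chain under parallel dynamics is $3/8$ for $0<w<1/2$, is $3/4$ at $w=1/2$, and is infinite for $w>1/2$. Equation (1) gives the crossover between the first two regimes. Its length and time scales, $\epsilon^{-1}$ and $\epsilon^{-2}$, agree with the exponents $\nu\simeq1$ and $z\simeq2$ measured for the ordering transition [9]. We have not determined the amplitude of the power law or the exact exponential rate for $1/2<w<1$. These, and the case of a magnetized initial state, remain open.

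**References**

[1] B. Derrida, A. J. Bray and C. Godrèche, J. Phys. A **27**, L357 (1994).

[2] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995); J. Stat. Phys. **85**, 763 (1996).

[3] W. FitzGerald, R. Tribe and O. Zaboronski, Ann. Probab. **50**, 2409 (2022); arXiv:2107.14504. Equation (7) is the two-sided non-crossing formula stated in their Sec. 1, at $q=2$.

[4] I. Dornic and R. Conte, arXiv:2603.28632.

[5] G. I. Menon, P. Ray and P. Shukla, Phys. Rev. E **64**, 046102 (2001); arXiv:cond-mat/0107053.

[6] G. I. Menon and P. Ray, arXiv:cond-mat/0111013.

[7] C. Godrèche and J. M. Luck, J. Phys.: Condens. Matter **17**, S2573 (2005).

[8] K. Sznajd-Weron, Phys. Rev. E **82**, 031120 (2010).

[9] I. G. Yi and B. J. Kim, arXiv:1107.2489.

[10] K. Sznajd-Weron and S. Krupa, arXiv:cond-mat/0603680.

[11] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

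[12] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[13] D. A. Levin, Y. Peres and E. L. Wilmer, *Markov Chains and Mixing Times* (AMS, 2009), Proposition 17.20.

[14] R. Sun and J. M. Swart, Ann. Probab. **36**, 1153 (2008).

[15] E. Schertzer, R. Sun and J. M. Swart, arXiv:1506.00724.

[16] R. Tribe and O. Zaboronski, Electron. J. Probab. **16**, 2080 (2011).

[17] M. Hammer, M. Ortgiese and F. Völlering, arXiv:1801.06197.
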